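\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\overline{tr}}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\f}{{\bm{f}}}
\newcommand{\g}{{\bm{g}}}
\newcommand{\X}{{\bm{X}}}
\newcommand{\Y}{{\bm{Y}}}

\begin{document}

\title[Matrix concentration by monotonicity]{Nonlinear matrix concentration\\ by monotonicity along the semigroup}
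\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Tropp showed that the Bakry--\'Emery curvature criterion controls
the polynomial and exponential trace moments of a matrix-valued function $\f$.
This paper gives a shorter proof, under the same hypotheses and with equal or
better constants.  The method is to follow the moments of $P_t\f$ along the
semigroup.  Their time derivatives involve only two matrices at once, so they
can be bounded by applying the trapezoid rule to a random pair of eigenvalues.
The resulting polynomial inequality does not require $\f$ to be centered, and
the subgaussian bound is its limit as the exponent tends to infinity.
\end{abstract}

\maketitle

\section{Motivation}

A matrix concentration inequality bounds the operator norm of the difference
between a random matrix and its mean.  When the matrix is a nonlinear function
of a random point, one hopes for a bound in terms of the derivatives of that
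function.  For real-valued functions, such bounds follow from positive
curvature of a Markov semigroup that preserves the law of the point.

Huang \& Tropp~\cite{HT21a} proved that the same curvature condition is enough
for matrices.  Their argument pairs the evolved function $P_t\f$ with a fixed
nonlinear function of $\f$.  To separate the two, it uses a trace inequality
for three matrices, which is proved by a tensor lifting and an operator
Cauchy--Schwarz inequality.  A further lemma on triple products removes an
error term.

The aim of this paper is to show that none of these steps is needed.  If we
evolve \emph{both} members of the pair, there is nothing to separate.  One
scalar inequality and H\"older's inequality then show that
\begin{equation}\label{eq:monotone}
t\ \longmapsto\ \|P_t\f\|_p^2-c\,(p-1)\,\ee^{-2t/c}\,\|\Gamma(\f)\|_{p/2}
\quad\text{is nondecreasing.}
\end{equation}
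Here $p=2$ or $p\ge3$, the curvature is at least $1/c$, the matrix $\Gamma(\f)$
is the squared derivative of $\f$, and $\|\cdot\|_p$ is the $p$th root of an
expected trace moment.  Comparing $t=0$ with $t=\infty$ gives the polynomial
moment bound.  Letting $p\to\infty$ gives the subgaussian bound.
In the geometric setting, the conclusion reads as follows.

\begin{theorem}[Positively curved manifolds {\cite[Thm.~1.1]{HT21a}}]\label{thm:manifold}
Let $M$ be a closed, connected, $n$-dimensional Riemannian manifold with Ricci
curvature at least $\rho>0$, and let $\mu$ be its normalized volume.
Let $\f$ be a differentiable function from $M$ to the $d\times d$ Hermitian
matrices.  Set $\Gamma(\f)=\sum_{i=1}^n(\partial_i\f)^2$, with derivatives taken
along an orthonormal frame, and set $v_{\f}=\sup_M\|\Gamma(\f)\|$.  For $t>0$,
\[
\PP_\mu\{\|\f-\E_\mu\f\|\ge t\}\le 2d\,\exp\Big(\frac{-\rho t^2}{2v_{\f}}\Big).
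\]
In addition, for $p=2$ and $p\ge3$,
\[
\big[\E_\mu\tr|\f-\E_\mu\f|^p\big]^{1/p}
\le\sqrt{(p-1)/\rho}\ \big[\E_\mu\tr\Gamma(\f)^{p/2}\big]^{1/p}.
\]
\end{theorem}

Section~\ref{sec:manifold} deduces Theorem~\ref{thm:manifold} from the general
results in Section~\ref{sec:main}.  Those results cover semigroups with jumps
as well as diffusions, and they allow $\Gamma(\f)$ to be unbounded.

\begin{remark}[What is new]
The theorems belong to Huang \& Tropp, apart from small refinements noted
below.  The contribution here is the proof, which invokes no result
from~\cite{HT21a}.  Section~\ref{sec:history} identifies the sources of its
ingredients.
\end{remark}

\section{Matrix Markov semigroups: Preliminaries}

We first fix the setting, which is that of~\cite{HT21a}.

\subsection{Notation}

Write $\HH_d$ for the $d\times d$ Hermitian matrices, $\preccurlyeq$ for the
semidefinite order, $\|\cdot\|$ for the operator norm, and $\ntr=d^{-1}\tr$.
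A scalar function acts on $\HH_d$ through the spectral decomposition, and it is
applied before any trace or expectation.  Let $\mu$ be a probability measure on
a Polish space $\Omega$.  For a matrix-valued function $\X$ on $\Omega$, define
\[
\tau[\X]:=\E_\mu\ntr\X,\qquad
\|\X\|_p:=\big(\tau|\X|^p\big)^{1/p},\qquad
\Lambda(\X):=\log\tau[\ee^{\X}].
\]
The last two symbols are used only when $\X$ is Hermitian.

\subsection{The semigroup}

Let $(Z_t)_{t\ge0}$ be a homogeneous Markov process on $\Omega$ with stationary
measure $\mu$.  Its semigroup $P_t\f(z):=\E[\f(Z_t)\mid Z_0=z]$ and its generator
$\mL:=\lim_{h\downarrow0}(P_h-P_0)/h$ act entrywise on matrix-valued functions.
The semigroup is \emph{reversible} if each $P_t$ is symmetric on $L_2(\mu)$.
Equivalently, $(Z_0,Z_t)$ and $(Z_t,Z_0)$ have the same law when $Z_0\sim\mu$.
It is \emph{ergodic} if $P_tf\to\E_\mu f$ in $L_2(\mu)$ as $t\to\infty$ for
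every $f\in L_2(\mu)$.

We keep the regularity convention of~\cite[Sec.~2.5]{HT21a}.  That is, we work
in an algebra of \emph{suitable} real functions, containing the constants and
preserved by $\mL$ and $P_t$, for which limits, derivatives, and integrals may
be interchanged.  A matrix-valued function is suitable when the real and
imaginary parts of its entries are.  Two examples are the smooth functions on
a closed manifold and the bounded measurable functions on a product space.
In both, $t\mapsto P_t\f$ is bounded and differentiable in the uniform norm, and
dominated convergence justifies each interchange below.  The algebra need not
be closed under any nonpolynomial operation.

\subsection{Trace functions}

We use four textbook facts; see~\cite{Car10}.
The product of two positive-semidefinite matrices has nonnegative trace.
H\"older's inequality $\tau[\X\Y]\le\|\X\|_r\|\Y\|_{r'}$ holds for conjugate
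exponents $r,r'$.
If $\Phi:\R\to\R$ is continuously differentiable, then the gradient of $\tr\Phi$
at $\bm A\in\HH_d$ is $\Phi'(\bm A)$.
If $\Phi$ is convex, then $\tr\Phi$ is convex on $\HH_d$.
By Jensen's inequality and stationarity, the last fact gives
\begin{equation}\label{eq:jensen}
\|P_t\X\|_r\le\|\X\|_r\quad(r\ge1)
\qquad\text{and}\qquad
\Lambda(P_t\X)\le\Lambda(\X).
\end{equation}

\subsection{Curvature and local ergodicity}

The \emph{carr\'e du champ} is
\[
\Gamma(\f,\g):=\tfrac12\big[\mL(\f\g)-\f\,(\mL\g)-(\mL\f)\,\g\big],
\qquad \Gamma(\f):=\Gamma(\f,\f).
\]
Adding a constant matrix to $\f$ does not change $\Gamma(\f)$.  For a real
function $f$, put $\Gamma_2(f):=\frac12\mL\Gamma(f)-\Gamma(f,\mL f)$.
The \emph{Bakry--\'Emery criterion}~\cite{BE85} with constant $c>0$ is the
condition
\begin{equation}\label{eq:BE}
\Gamma(f)\le c\,\Gamma_2(f)\quad\text{for all suitable $f:\Omega\to\R$.}
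\end{equation}
The matrix criterion assumed in~\cite{HT21a} contains~\eqref{eq:BE}, as one sees
by taking $\f=f\,\Id$.  Curvature enters our argument only through the
following consequence.

\begin{proposition}[Local ergodicity]\label{prop:local}
Assume~\eqref{eq:BE}.  For every suitable $\f:\Omega\to\HH_d$ and $t\ge0$,
\[
\bm0\preccurlyeq\Gamma(P_t\f)\preccurlyeq\ee^{-2t/c}\,P_t\Gamma(\f).
\]
\end{proposition}

\noindent
This is known~\cite[Props.~2.6 and 2.8]{HT21a}.  We include the short proof in
Section~\ref{sec:local}.

\section{Matrix concentration from curvature: Main results}\label{sec:main}

Throughout Sections~\ref{sec:main} and~\ref{sec:proofs}, the semigroup is
reversible and ergodic, it satisfies~\eqref{eq:BE}, and $\f:\Omega\to\HH_d$ is
suitable.  We measure the size of $\Gamma(\f)$ by its moments and by
\[
v_{\f}:=\operatorname*{ess\,sup}_{\mu}\|\Gamma(\f)\|
\qquad\text{and}\qquad
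r_{\f}(\beta):=\beta^{-1}\Lambda(\beta\,\Gamma(\f))\quad\text{for $\beta>0$.}
\]

\subsection{Polynomial concentration}

The first result is the integrated form of~\eqref{eq:monotone}.

\begin{theorem}[Polynomial moments]\label{thm:poly}
For $p=2$ and $p\ge3$,
\begin{equation}\label{eq:poly}
\|\f\|_p^2\le\|\E_\mu\f\|_p^2+c\,(p-1)\,\|\Gamma(\f)\|_{p/2}.
\end{equation}
In particular, for $q=1$ and $q\ge1.5$,
\begin{equation}\label{eq:poly-centered}
\begin{aligned}
\big[\E_\mu\tr|\f-\E_\mu\f|^{2q}\big]^{1/(2q)}
&\le\sqrt{c\,(2q-1)}\,\big[\E_\mu\tr\Gamma(\f)^q\big]^{1/(2q)}\\
&\le d^{1/(2q)}\sqrt{c\,(2q-1)\,v_{\f}}.
\end{aligned}
\end{equation}
\end{theorem}

\noindent
The proof is in Section~\ref{sec:poly}.  The bound~\eqref{eq:poly-centered}
is~\cite[Thm.~3.2]{HT21a}, and~\eqref{eq:poly} extends it to uncentered
functions.  Appendix~\ref{app:missing} treats the exponents $2<p<3$.

\subsection{Exponential concentration}

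Next come the bounds on the trace of the exponential.

\begin{theorem}[Exponential moments]\label{thm:mgf}
If $v_{\f}<\infty$, then
\begin{equation}\label{eq:subgauss}
\log\E_\mu\ntr\ee^{\theta(\f-\E_\mu\f)}\le\frac{c\,v_{\f}\,\theta^2}{2}
\quad\text{for all $\theta\in\R$.}
\end{equation}
If $r_{\f}(\beta)<\infty$ and $|\theta|<\sqrt{\beta/c}$, then
\begin{equation}\label{eq:mgf}
\log\E_\mu\ntr\ee^{\theta(\f-\E_\mu\f)}
\le\beta\,r_{\f}(\beta)\Big(1-\sqrt{1-c\theta^2/\beta}\Big)
\le\frac{c\,\theta^2\,r_{\f}(\beta)}{2(1-c\theta^2/\beta)}.
\end{equation}
\end{theorem}

\begin{theorem}[Exponential concentration]\label{thm:tail}
For $t>0$,
\begin{equation}\label{eq:tail}
\PP_\mu\{\lambda_{\max}(\f-\E_\mu\f)\ge t\}
\le d\cdot\inf_{\beta>0}\exp\bigg(\frac{-t^2}{2c\,r_{\f}(\beta)+t\sqrt{c/\beta}}\bigg).
\end{equation}
If $v_{\f}<\infty$, then
\begin{equation}\label{eq:tail-subgauss}
\begin{gathered}
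\PP_\mu\{\lambda_{\max}(\f-\E_\mu\f)\ge t\}\le d\,\exp\Big(\frac{-t^2}{2c\,v_{\f}}\Big),\\
\E_\mu\lambda_{\max}(\f-\E_\mu\f)\le\sqrt{2c\,v_{\f}\log d}.
\end{gathered}
\end{equation}
The same bounds hold with $-\lambda_{\min}$ in place of $\lambda_{\max}$.
\end{theorem}

\noindent
The proofs are in Sections~\ref{sec:subgauss}--\ref{sec:tail}.  These statements
contain~\cite[Thms.~5.4 and 3.5]{HT21a}.  The middle term in~\eqref{eq:mgf}
improves on the original bound, and~\eqref{eq:tail} has $t\sqrt{c/\beta}$ where
the original has $2t\sqrt{c/\beta}$.

The applications in~\cite{HT21a} follow by inserting the scalar curvature
constant, as they do there.  For a product measure $c=2$, which yields the matrix
Efron--Stein inequalities of Paulin et al.~\cite{PMT16}.  For a density
proportional to $\ee^{-W}$ with $\operatorname{Hess}W\succcurlyeq\eta\,\Id$,
one has $c=1/\eta$.

\subsection{History}\label{sec:history}

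The plan of our proof is old in the scalar setting.  Ledoux~\cite{Led92}
obtained Gaussian concentration on manifolds by differentiating
$\E_\mu\ee^{\theta P_tf}$ in time, and Schmuckenschl\"ager~\cite{Sch98} treated
nonlocal generators in the same spirit.  Both papers are cited as precedents
in~\cite{HT21a}.  The shape of~\eqref{eq:poly} recalls the moment estimates of
Aida \& Stroock~\cite{AS94} and the uniform smoothness of the Schatten
classes~\cite{BCL94}.  Scalar bounds of the type~\eqref{eq:mgf} were derived from
log-Sobolev inequalities by Bobkov \& G\"otze~\cite{BG99}.  Our proof
of~\eqref{eq:mgf} lets a parameter vary with time, a device that comes from
Gross's work on hypercontractivity~\cite{Gro75}.

The matrix ingredients also have precedents.  Lemma~\ref{lem:dissipation} below
is an infinitesimal version of the mean value trace inequality of Mackey et
al.~\cite[Lem.~3.4]{MJCFT14}.  For increasing $\varphi$, it is also the diagonal
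case of the chain rule inequality~\cite[Lem.~5.1]{HT21a}.  Our observation is
that this elementary case already gives the full theorems.  The weights in its
proof are those behind the generalized Klein inequality~\cite{Pet94}; they also
appear in Nussbaum \& Szko{\l}a~\cite{NS09}.  The passage from scalars to
matrices in Proposition~\ref{prop:local} follows an idea that~\cite{HT21a}
credits to van Handel.

Other approaches have different hypotheses or conclusions.
Junge \& Zeng~\cite{JZ15} use martingale inequalities for noncommutative
diffusions with positive curvature.  Their analog of the first bound
in~\eqref{eq:poly-centered} has a constant of order $q$.  A spectral gap alone
gives subexponential concentration~\cite{ABY20,HT21b,JW26}.
Gao et al.~\cite{GJXZ26} obtain $L_p$ bounds with constant $2\sqrt{2p/\alpha}$
from a noncommutative modified log-Sobolev inequality with constant $\alpha$.
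They too integrate a trace power along the semigroup, but at the conjugate
exponent, and they rely on Beckner inequalities and a weighted Cauchy--Schwarz
inequality.  Ercan~\cite{Erc26} derives subgaussian matrix concentration for
finite chains from a complete entropy inequality.  These last two results
reach beyond positive curvature, but they take a matrix entropy inequality as
input and do not give~\eqref{eq:poly-centered} with its constant.

\section{From curvature to trace moments: Proofs}\label{sec:proofs}

\subsection{Overview}

The proof in~\cite{HT21a} differentiates $\tau[\varphi(\f)\,P_t\f]$ in time.
We differentiate $\tau[\Phi(P_t\f)]$ instead.  With $\g=P_t\f$ and
$\varphi=\Phi'$, the derivative is $\tau[\varphi(\g)\,\mL\g]$, which depends on
the single function $\g$.  The next lemma bounds this quantity.  For a real
function and a diffusion, it reduces to integration by parts, and equality holds.

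\begin{lemma}[Dissipation]\label{lem:dissipation}
Let $\varphi:\R\to\R$ have a convex derivative.  For every suitable
$\g:\Omega\to\HH_d$,
\[
-\tau[\varphi(\g)\,\mL\g]\le\tau[\varphi'(\g)\,\Gamma(\g)].
\]
\end{lemma}

We prove the lemma and Proposition~\ref{prop:local} first.  The moment bounds
then come from integrating in time.

\subsection{Proof of the dissipation inequality}\label{sec:dissipation}

The trapezoid rule overestimates the integral of the convex function $\varphi'$.
Hence, for all $a,b\in\R$,
\begin{equation}\label{eq:trapezoid}
2\,(\varphi(a)-\varphi(b))\,(a-b)\le(\varphi'(a)+\varphi'(b))\,(a-b)^2.
\end{equation}
Fix $h>0$, let $Z_0\sim\mu$, and take spectral decompositions
$\g(Z_0)=\sum_ia_i\bm u_i\bm u_i^*$ and $\g(Z_h)=\sum_jb_j\bm v_j\bm v_j^*$.
Given $(Z_0,Z_h)$, draw the pair $(a,b)=(a_i,b_j)$ with probability
$|\bm u_i^*\bm v_j|^2/d$.  These weights sum to one, and for scalar functions $F,G$,
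\begin{equation}\label{eq:pair}
\E[F(a)\,G(b)]=\E\ntr\big[F(\g(Z_0))\,G(\g(Z_h))\big]=\tau\big[F(\g)\,P_h(G(\g))\big].
\end{equation}
By reversibility, $(a,b)$ and $(b,a)$ have the same law.  Therefore the
expectation of~\eqref{eq:trapezoid} reduces to
\[
2\,\E[\varphi(a)\,(a-b)]\le\E[\varphi'(a)\,(a-b)^2].
\]
Expand both sides in powers of $b$, and apply~\eqref{eq:pair}:
\[
-2\,\tau\big[\varphi(\g)\,(P_h\g-\g)\big]
\le\tau\big[\varphi'(\g)\,\big(P_h(\g^2)-\g^2-2\g\,(P_h\g-\g)\big)\big].
\]
Divide by $2h$, and let $h\downarrow0$.  The right-hand side tends to
$\frac12\tau[\varphi'(\g)\,(\mL(\g^2)-2\g\,\mL\g)]$.  This equals
$\tau[\varphi'(\g)\,\Gamma(\g)]$ because the trace is cyclic and $\g$ commutes
with $\varphi'(\g)$. \qed

\subsection{Proof of local ergodicity}\label{sec:local}

For a real function $f$, we have
$\Gamma(f)=\lim_{h\downarrow0}(2h)^{-1}\E[(f(Z_h)-f(Z_0))^2\mid Z_0]\ge0$.
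Moreover,~\eqref{eq:BE} implies that
\[
\frac{\dd}{\dd s}\Big[\ee^{2s/c}P_{t-s}\Gamma(P_sf)\Big]
=2\,\ee^{2s/c}P_{t-s}\big[c^{-1}\Gamma(P_sf)-\Gamma_2(P_sf)\big]\le0
\quad\text{for $0<s<t$.}
\]
Compare $s=0$ with $s=t$ to obtain the scalar case of Proposition~\ref{prop:local}.

For a matrix-valued $\f$, fix $\bm u\in\mathbb C^d$, and let $f_1,\dots,f_{2d}$
be the real and imaginary parts of the coordinates of $\f\bm u$.  Then
$\bm u^*\f^2\bm u=\sum_kf_k^2$ and
$\bm u^*(\f\,\mL\f+(\mL\f)\,\f)\bm u=2\sum_kf_k\,\mL f_k$.  Thus
$\bm u^*\Gamma(\f)\bm u=\sum_k\Gamma(f_k)$, and likewise
$\bm u^*\Gamma(P_t\f)\bm u=\sum_k\Gamma(P_tf_k)$.  Sum the scalar inequalities
over $k$, and let $\bm u$ range over a countable dense set. \qed

\subsection{Polynomial moments}\label{sec:poly}

Let $\g=P_t\f$ and $\varphi(x)=x\,|x|^{p-2}$.  The derivative
$\varphi'(x)=(p-1)|x|^{p-2}$ is nonnegative, and it is convex when $p=2$ or
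$p\ge3$.  Apply Lemma~\ref{lem:dissipation}, then Proposition~\ref{prop:local},
and then H\"older's inequality together with~\eqref{eq:jensen}:
\begin{align*}
-\frac{\dd}{\dd t}\|\g\|_p^2
&=-2\,\|\g\|_p^{2-p}\,\tau[\varphi(\g)\,\mL\g]\\
&\le2(p-1)\,\|\g\|_p^{2-p}\,\tau\big[|\g|^{p-2}\,\Gamma(\g)\big]\\
&\le2(p-1)\,\ee^{-2t/c}\,\|\g\|_p^{2-p}\,\tau\big[|\g|^{p-2}\,P_t\Gamma(\f)\big]\\
&\le2(p-1)\,\ee^{-2t/c}\,\|\Gamma(\f)\|_{p/2}.
\end{align*}
This proves~\eqref{eq:monotone}.  Integrate over $t\ge0$, using
$P_t\f\to\E_\mu\f$, to reach~\eqref{eq:poly}.  (If $\|\g\|_p$ ever vanishes, then
$\E_\mu\f=\bm0$, and we integrate only up to the first such time.)
For~\eqref{eq:poly-centered}, apply~\eqref{eq:poly} to $\f-\E_\mu\f$ with $p=2q$.
Theorem~\ref{thm:poly} is proved. \qed

\subsection{Exponential moments}\label{sec:subgauss}

To prove Theorem~\ref{thm:mgf}, we may assume that $\E_\mu\f=\bm0$.  Replacing
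$\f$ by $-\f$ if necessary, we may also assume that $\theta>0$.

\subsubsection{Bounded carr\'e du champ}\label{sec:limit}

Apply~\eqref{eq:poly} to the function $\Id+\theta\f/p$, whose mean is $\Id$:
\[
\tau\,|\Id+\theta\f/p|^p\le\big(1+c\,v_{\f}\,\theta^2/p\big)^{p/2}\le\ee^{c\,v_{\f}\theta^2/2}.
\]
As $p\to\infty$, we have $|\Id+\theta\f/p|^p\to\ee^{\theta\f}$ pointwise.
Fatou's lemma gives~\eqref{eq:subgauss}.

\subsubsection{General carr\'e du champ}

Write $\langle\Y\rangle_{\X}:=\tau[\ee^{\X}\Y]/\tau[\ee^{\X}]$ for the derivative
of $\Lambda$ at $\X$ in the direction $\Y$.  The function $\Lambda$ lies above
its tangents (the Peierls--Bogoliubov inequality):
\begin{equation}\label{eq:tangent}
\Lambda(\X)+\langle\Y-\X\rangle_{\X}\le\Lambda(\Y).
\end{equation}
Indeed, by adding multiples of $\Id$, we can arrange that
$\Lambda(\X)=\Lambda(\Y)=0$.  Then convexity of $\tr\exp$ gives
$\tau[\ee^{\X}(\Y-\X)]\le\tau[\ee^{\Y}]-\tau[\ee^{\X}]=0$.

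Put $K:=\beta\,r_{\f}(\beta)=\Lambda(\beta\,\Gamma(\f))$, and define
\[
\sigma_t:=\Big(\frac1{\theta^2}-\frac c\beta\,\big(1-\ee^{-2t/c}\big)\Big)^{1/2},
\qquad \X_t:=\frac{P_t\f}{\sigma_t},
\qquad \Y_t:=\beta\,P_t\Gamma(\f).
\]
The condition $\theta<\sqrt{\beta/c}$ keeps $\sigma_t$ bounded away from zero.
This scale is chosen so that $\sigma_t\sigma_t'=-\ee^{-2t/c}/\beta$.
We claim that $H(t):=\sigma_t\,(\Lambda(\X_t)-K)$ is nondecreasing.

Drop the subscript $t$.  Lemma~\ref{lem:dissipation} with $\varphi=\exp$ and
Proposition~\ref{prop:local} give
\[
\sigma\,\langle\mL\X\rangle_{\X}
\ge-\sigma\,\langle\Gamma(\X)\rangle_{\X}
\ge-\sigma^{-1}\ee^{-2t/c}\,\langle P_t\Gamma(\f)\rangle_{\X}
=\sigma'\,\langle\Y\rangle_{\X}.
\]
Since $\dd\X/\dd t=\mL\X-(\sigma'/\sigma)\X$, it follows that
\[
H'=\sigma'\big(\Lambda(\X)-K-\langle\X\rangle_{\X}\big)+\sigma\,\langle\mL\X\rangle_{\X}
\ge\sigma'\big(\Lambda(\X)+\langle\Y-\X\rangle_{\X}-K\big).
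\]
By~\eqref{eq:tangent} and~\eqref{eq:jensen}, the last bracket is at most
$\Lambda(\Y)-K\le0$.  Because $\sigma'<0$, the claim holds.

Ergodicity gives $\Lambda(\X_t)\to0$, so $H(0)\le H(\infty)$ reads
$\theta^{-1}(\Lambda(\theta\f)-K)\le-\sigma_\infty K$.  In other words,
\[
\Lambda(\theta\f)\le K\,(1-\theta\sigma_\infty)=K\Big(1-\sqrt{1-c\theta^2/\beta}\Big).
\]
This is the first inequality in~\eqref{eq:mgf}.  The second holds because
$K\ge0$ and $1-\sqrt{1-x}=x/(1+\sqrt{1-x})\le x/(2(1-x))$ for $0\le x<1$. \qed

\subsection{Tail bounds}\label{sec:tail}

What remains is the matrix Laplace transform method~\cite{AW02}.
Assume that $\E_\mu\f=\bm0$.  We may also assume that $\Gamma(\f)$ is not almost
everywhere zero, since otherwise $\f=\bm0$ by~\eqref{eq:poly}.
Thus $v_{\f}$ and $r_{\f}(\beta)$ are positive.
For $\theta>0$, we have $\ee^{\theta\lambda_{\max}(\f)}\le\tr\ee^{\theta\f}$,
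so the Markov and Jensen inequalities give
\[
\PP_\mu\{\lambda_{\max}(\f)\ge t\}\le d\,\ee^{\Lambda(\theta\f)-\theta t}
\qquad\text{and}\qquad
\E_\mu\lambda_{\max}(\f)\le\frac{\log d+\Lambda(\theta\f)}{\theta}.
\]
Insert~\eqref{eq:subgauss}, and minimize over $\theta$ to
obtain~\eqref{eq:tail-subgauss}.  For~\eqref{eq:tail}, fix $\beta$ with
$r:=r_{\f}(\beta)<\infty$.  Set $S:=(c^2r^2+ct^2/\beta)^{1/2}$ and $\theta:=t/S$.
Then $1-c\theta^2/\beta=(cr/S)^2>0$, and~\eqref{eq:mgf} gives
\[
\theta t-\Lambda(\theta\f)\ge\frac{t^2}{S}-\beta r\Big(1-\frac{cr}{S}\Big)
=\frac\beta c\,(S-cr)=\frac{t^2}{S+cr}\ge\frac{t^2}{2cr+t\sqrt{c/\beta}}.
\]
Apply the results to $-\f$ to handle $\lambda_{\min}$.
Theorem~\ref{thm:tail} is proved. \qed

\section{Application to Riemannian manifolds}\label{sec:manifold}

We now prove Theorem~\ref{thm:manifold}.  The heat semigroup on a closed,
connected manifold is reversible and ergodic, and the smooth functions are
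suitable.  Its carr\'e du champ is $\sum_i(\partial_i\f)^2$.  Bochner's formula
$\Gamma_2(f)=\|\nabla^2f\|_{\mathrm{HS}}^2+\operatorname{Ric}(\nabla f,\nabla f)$
shows that~\eqref{eq:BE} holds with $c=1/\rho$; see~\cite[Sec.~1.16]{BGL14}.
Hence~\eqref{eq:poly} holds for smooth $\f$.

Suppose that $\f$ is only differentiable, and that $\|\Gamma(\f)\|_{p/2}<\infty$.
An everywhere differentiable function of one variable with an integrable
derivative is absolutely continuous~\cite[Thm.~7.21]{Rud87}.  Applying this fact
along coordinate lines shows that the entries of $\f$ lie in the Sobolev space
$W^{1,p}(M)$.  Smooth functions are dense in this space, and both sides
of~\eqref{eq:poly} are continuous in its norm.  So~\eqref{eq:poly} holds for $\f$,
which gives the moment bound.  The derivation of~\eqref{eq:tail-subgauss} in
Sections~\ref{sec:limit} and~\ref{sec:tail} uses only~\eqref{eq:poly}, so it
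applies to $\f$ as well.  A union bound over $\lambda_{\max}$ and
$\lambda_{\min}$ gives the tail bound. \qed

\appendix

\section{The exponents between two and three}\label{app:missing}

The main theorems do not depend on this appendix.  It shows that some
restriction on the exponent in Theorem~\ref{thm:poly} is necessary, and that the
same proof gives a substitute in the excluded range.

\begin{proposition}[Intermediate exponents]
For $2<p<3$, the bound~\eqref{eq:poly} holds with $2c$ in place of $c\,(p-1)$.
For $2<p\le2.5$, it can fail with the constant $c\,(p-1)$, even when $\f$ is centered.
\end{proposition}

\begin{proof}
Let $w(x)=|x|^{p-2}$ and $\varphi(x)=x\,w(x)$.  Then
\[
(w(a)+w(b))(a-b)^2-(\varphi(a)-\varphi(b))(a-b)=(a-b)\big(a\,w(b)-b\,w(a)\big).
\]
The right-hand side is plainly nonnegative when $ab\le0$.  When $ab>0$, it equals
$ab\,(|a|-|b|)(|b|^{p-3}-|a|^{p-3})$, which is nonnegative because $p<3$.
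Thus~\eqref{eq:trapezoid} holds with $2w$ in place of $\varphi'$.  Make the same
replacement in Sections~\ref{sec:dissipation} and~\ref{sec:poly} to get the first
claim.

For the second claim, take the Ornstein--Uhlenbeck semigroup on $\R^n$, for which
$\mu$ is standard normal, $\Gamma(\f)=\sum_i(\partial_i\f)^2$, and $c=1$.  Let
\[
\f(z)=\begin{bmatrix}0&z^{\mathsf T}\\ z&\bm0\end{bmatrix},
\qquad\text{so that}\qquad
\Gamma(\f)=\begin{bmatrix}n&\bm0\\ \bm0&\Id_n\end{bmatrix}.
\]
The nonzero eigenvalues of $\f(z)$ are $\pm|z|$, so
$\E_\mu\tr|\f|^p\ge2n^{p/2}$ by Jensen's inequality.  Meanwhile,
$\tr\Gamma(\f)^{p/2}=n^{p/2}+n$.  Letting $n\to\infty$, we see that the constant
must be at least $2^{2/p}$.  This number exceeds $p-1$ when $2<p\le2.5$.
\end{proof}

\end{document}
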